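\documentclass[leqno,letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\epsilon}
\newcommand{\damage}{{\text{\tt damage}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\Large
{\bf Instability of surjective cellular automata under weak noise:\\
Lyapunov exponents and damage shapes}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
We consider two trajectories of a one-dimensional binary cellular automaton that
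initially differ at finitely many sites and undergo the same random bit flips, at
a rate $\eps>0$. For every surjective rule that depends on at least two sites,
and for every initial state, we prove that the two edges of the damage have
deterministic velocities which differ by at least $c\eps$. This is an analogue of
Furstenberg's theorem on random matrix products, and the order $\eps$ is optimal.
Unless the rule is affine, the damage fills the resulting cone with positive
density and has only logarithmic holes in its interior. For {\it Rule 30\/} and
the other non-affine surjective elementary rules, the damage density is exactly
$1/2$.

\vskip0.3cm
\noindent 2020 {\it Mathematics Subject Classification\/}: 60K35, 37B15, 37H15.

\vskip0.3cm
\noindent {\it Key words and phrases\/}: asymptotic shape, cellular automaton,
damage spreading, entropy, Lyapunov exponent, noise, Rule 30.

\section{Introduction}

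A system may display exponential instability in every simulation and still offer
no way to prove it. The usual obstacle is cancellation: a perturbation that has
grown for a long time may shrink again, and no finite computation excludes this.
Randomness can remove the obstacle. Furstenberg \cite{Fur} showed that the extreme
Lyapunov exponents of a product of independent matrices are distinct, apart from
rigid exceptions. More recently, small random perturbations were used in
\cite{BXY} to obtain a positive exponent for the standard map. In this paper, we
prove a theorem of this kind for {\it cellular automata\/} ({\it CA\/}).

The oldest measure of CA instability is {\it damage spreading\/}, introduced by
Wolfram \cite{Wol1}. One changes a few sites in the initial state and follows the
set $D_t$ on which the two trajectories disagree. The velocities of the two edges
of $D_t$, if they exist, are the {\it Lyapunov exponents\/}. Take for example
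{\it Rule 30\/}, which replaces the state $x(i)$ by $x(i-1)+(x(i)\vee x(i+1))$
modulo $2$. The right edge of the damage advances by one site at each step. The
left edge moves erratically and, from a random initial state, its measured speed
is about $0.2428$ \cite[p.~949]{Wol2}. We know of no proof that this speed
exists, nor even that the width of the damage grows linearly.

Baetens and Gravner \cite{BG} formalized these observations through the
{\it damage shape\/} $W_\damage$, the limit of $D_t/t$, and the {\it damage
density profile\/} $\rho_\damage$. For nonlinear chaotic rules they estimated both
empirically. Their rigorous results mostly concern the linearized defect dynamics
of \cite{BRR}, which, unlike damage, is monotone; see \cite{RB} for exact
computations in the affine case. A different line of work, begun by Shereshevsky
\cite{She} and Tisseur \cite{Tis}, gains subadditivity by maximizing over all
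perturbations of a half-line. The resulting exponents are positive for positively
expansive CA but may vanish for sensitive ones \cite{BT}, and their worst-case
values are uncomputable even for reversible CA \cite{Kop}. For a given finite
perturbation they provide only upper bounds.

We study the damage itself, after the following change to the dynamics. At each
step, every site is flipped with a probability $\eps>0$, and {\it the same\/}
flips are applied to both trajectories. The noise therefore neither creates nor
heals damage. It only perturbs the environment in which the damage evolves.
Experiments with weak noise go back to \cite{BRR}. We assume that the CA is binary
and {\it surjective\/}, or equivalently that it preserves the uniform product
measure. This class includes all reversible and all permutive binary rules. We
exclude the rules that depend on a single site, as they merely translate the
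damage. Our results hold for every $\eps\in(0,1/2]$, every initial state, and
every finite nonempty initial damage.
\begin{itemize}
\item The edges of $D_t$ have deterministic velocities $v_-$ and $v_+$, and
$v_+-v_-\ge c_0\eps$, where $c_0>0$ depends only on the rule
(Theorem~\ref{main}). The order $\eps$ cannot be improved in general.
\item If the rule is not affine, then $W_\damage=[v_-,v_+]$, the damage has
positive density throughout this interval, and its holes away from the edges have
length $O(\log t)$ (Theorem~\ref{shape}). For affine rules all three conclusions
fail.
\item For {\it Rule 30\/} and all other non-affine surjective elementary CA, the
two trajectories become independent within the cone, in the sense of space-time
averages. Thus $\rho_\damage=1/2$ on $W_\damage$ (Theorem~\ref{half}).
\end{itemize}
The noise cannot be dropped from the general statements, since there are nonlinear
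CA that are involutions. We do not resolve the case $\eps=0$ for {\it Rule 30\/}.

A single trajectory of our noisy dynamics is well understood: its law converges
rapidly to the uniform measure \cite{MST, Taa}. This holds even for the identity
rule, so it does not address instability. The closest result on two coupled
trajectories that we know of is by B\'erard \cite{Ber}, who proved survival of the
discrepancies for a particular probabilistic CA by a comparison with oriented
percolation. Laws of large numbers for non-monotone fronts have been obtained for
kinetically constrained models \cite{Blo, BDT}, by quantifying the relaxation to
equilibrium behind the front. When the local rules are themselves random, the
front is described, exactly or approximately, by a random walk \cite{NVH, Liu}. In
our setting the rule is fixed and arbitrary, the noise is weak, and the state
behind the front is unknown.

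Our proof follows the outline of the theory of random matrices, with the damage
seen from its edge in the role of a point in projective space.
Section~\ref{prelim} contains definitions and combinatorial facts. In
Section~\ref{rigidity} we show that no law of the front is preserved by almost
every environment, unless the edge moves deterministically. This is the
counterpart of Furstenberg's condition, and here it requires no further
hypothesis. Section~\ref{entropy} converts it into entropy production, in the
spirit of Ledrappier \cite{Led}. In Section~\ref{exponents} a Fourier argument
shows that all stationary fronts have the same velocity, and the law of large
numbers follows as in \cite{FK}. Sections~\ref{shapes} and~\ref{eca} deal with the
interior of the cone.

\section{Definitions and basic results}\label{prelim}

Let $X=\{0,1\}^\bZ$, with sitewise addition modulo $2$ and uniform product measure
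$\mu$. We identify $A\in X$ with its set of $1$s, whose infimum and supremum are
$\ell(A)$ and $r(A)$. Translation to the right by $j$ is denoted by $\tau_j$. For
finite $u$, we let $\ip uA=|u\cap A|$ modulo $2$. A real interval, when used as a
set of sites, stands for its intersection with $\bZ$. We put
$$
\cA=\{A\in X: A\ne0,\ r(A)<\infty\},\qquad \cA_0=\{A\in\cA: r(A)=0\},
$$
and note that $\cA_0$ is compact. Entropy $H$ and mutual information $I$ are
measured in bits.

\subsection{Noisy trajectories and damage}

Throughout, $\Phi:X\to X$ is a surjective CA whose update depends on at least two
sites. Composition with a translation only adds a constant to all velocities, so
in the proofs we assume that
$$
(\Phi x)(i)=\phi(x(i-m),\ldots,x(i)),
$$
where $m\ge1$ and $\phi$ depends on both its first and its last argument. The rule
is {\it left\/} (resp.\ {\it right\/}) {\it permutive\/} if a flip of the first
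(resp.\ last) argument always flips the value. It is {\it affine\/} if $\phi$ is
affine over the field with two elements, in which case it is permutive on both
sides. Every statement about right edges has a mirror image, which we use freely.

Fix $\eps\in(0,1/2]$, and let $\zeta,\zeta_1,\zeta_2,\ldots$ be independent samples
from the product measure with density $\eps$, independent of the initial data. Our
two trajectories are
$$
\xi_{t+1}=\Phi\xi_t+\zeta_{t+1},\qquad \xi'_{t+1}=\Phi\xi'_t+\zeta_{t+1}.
$$
The {\it damage\/} $D_t=\xi_t+\xi'_t$ then satisfies
$$
D_{t+1}=\partial_{\xi_t}D_t,\qquad\text{where }\partial_xA=\Phi(x+A)+\Phi x.
$$
We write $R_t=r(D_t)$ and, for $t\ge1$,
$\cF_t=\sigma(\xi_0,D_0,\zeta_1,\ldots,\zeta_{t-1})$. Thus $\cF_t$ determines
$D_t$, but is independent of the noise $\zeta_t$ in $\xi_t$. Following \cite{BG},
$W_\damage$ is the Hausdorff limit of $D_t/t$, and $\rho_\damage$ is the density
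of the weak limit, as $T\to\infty$, of the measures that put mass $2/T^2$ at $i/t$
for each $1\le t\le T$ and $i\in D_t$.

The positive constants $c$ and $C$ may change from line to line. They may depend
on $\Phi$, $\eps$ and other fixed parameters, but not on the initial data.

\subsection{Locking words}

The rule maps words of length $n+m$ to words of length $n$. We use two classical
properties of surjective CA \cite{Hed}. First, every word has exactly $2^m$
preimages, so that $\Phi$ preserves $\mu$. Second, $\partial_xA\ne0$ whenever $A$
is finite and nonempty. The next fact is a form of Welch's maximality argument,
also from \cite{Hed}.

\begin{prop}\label{lock}
There is a word $w$ with the following property. Assume that $x$ and $z$ agree far
enough to the right, that $\Phi x=\Phi z$ on $[i,\infty)$, and that $x$ contains a
copy of $w$ inside $[i,j]$. Then $x=z$ on $(j,\infty)$.
\end{prop}

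\begin{proof}
For a word $a$ of length greater than $m$, let $S(a)$ be the set of words with the
same image and the same last $m$ symbols as $a$. Then $|S(a)|\le2^m$, and we
choose $w$ to maximize $|S(w)|$. For any word $a$, the set $S(wa)$ includes all
$w'a$ with $w'\in S(w)$, and by maximality nothing else. Now let $wa$ be a long
segment of $x$ that starts with the given copy of $w$. The corresponding segment
of $z$ is in $S(wa)$, so it ends with $a$.
\end{proof}

We fix this $w$. Let $A\in\cA$ and $r=r(A)$. Always $r(\partial_xA)\le r+m$, and by
Proposition~\ref{lock}
\begin{equation}\label{retreat}
r(\partial_xA)\ge r-k\quad\text{if $x$ contains $w$ inside }[r-k,r-1].
\end{equation}
For every $y\in X$ and every interval $J$,
\begin{equation}\label{energy}
\P(y+\zeta\text{ does not contain $w$ inside }J)\le Ce^{-c|J|}.
\end{equation}
Therefore, if $s\ge1$ and $D_s\in\cA$, then almost surely the damage stays in
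$\cA$, and the increments of $R_t$ have uniform conditional exponential moments.
In particular,
\begin{equation}\label{tail}
\P(R_{s+n}\le R_s-k\mid\cF_s)\le C^ne^{-ck}.
\end{equation}
The same is true from time $0$ when $\xi_0$ is uniform and independent of $D_0$.

Define the nonempty sets of words $E_+=\{a:\phi(0a)\ne\phi(1a)\}$ and
$E_-=\{a:\phi(a0)\ne\phi(a1)\}$. When $r=r(A)$, respectively $\ell=\ell(A)$, is
finite,
\begin{equation}\label{light}
r(\partial_xA)=r+m\iff x|_{[r+1,r+m]}\in E_+,\qquad
\ell(\partial_xA)=\ell\iff x|_{[\ell-m,\ell-1]}\in E_-.
\end{equation}
The rule is left permutive exactly when $E_+=\{0,1\}^m$.

\subsection{Linear structures}

Some damage patterns evolve in the same way in every environment. Let $V$ be the
vector space of all $a\in\{0,1\}^{m+1}$ for which $\phi(\cdot+a)+\phi(\cdot)$ is
constant; in cryptography these are called linear structures. A site $i$ is
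{\it active\/} for $A$ if $A|_{[i-m,i]}\notin V$, that is, if $(\partial_xA)(i)$
depends on $x$. Let $Q$ be the translation invariant group of configurations
without active sites. For $q\in Q$, we write $\partial q$ for the common value of
$\partial_xq$. It is immediate that
\begin{equation}\label{qrules}
\partial_{x+q}A=\partial_xA,\qquad\partial_x(A+q)=\partial_xA+\partial q.
\end{equation}

\begin{prop}\label{structures}
Assume that $\Phi$ is not affine. Then $Q$ is a finite set of periodic
configurations and $\partial Q\subset Q$. Moreover, there is an integer $b$ with
two properties: elements of $Q$ that agree on $b$ consecutive sites are equal; and
a configuration with no active site in $[i-b,j+b]$ agrees on $[i,j]$ with an
element of $Q$.
\end{prop}

\begin{proof}
As $\phi$ is not affine, $V$ is a proper subspace. A nonzero linear functional
that vanishes on $V$ gives a nontrivial linear recurrence, which $A$ satisfies at
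each inactive site. This recurrence can be solved uniquely in both directions, so
it has finitely many solutions in $X$, with a common period $p$. Let $b=p+2m$. If
$A$ has no active site in $[i-b,j+b]$, it agrees with a solution on
$[i-b,j+b-m]$. Every $(m+1)$-block of this solution occurs in that interval, and
so the solution is in $Q$.

Finally, $\partial$ is additive on $Q$ and commutes with translations. Each linear
functional that vanishes on $V$ defines a sum of translations $h$, and $Q$ is the
common kernel of these $h$. For $q\in Q$ we get $h\partial q=\partial hq=0$.
\end{proof}

\section{Rigidity of damage fronts}\label{rigidity}

A probability measure $\nu$ on $\cA_0$ describes the damage as seen from its right
edge. Letting the edge be anywhere, we get the $\sigma$-finite measure
$\widetilde\nu=\sum_{j\in\bZ}\tau_j\nu$ on $\cA$. The following theorem, which
does not involve the noise, is the source of instability.

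\begin{theorem}\label{rigid}
Assume that $\Phi$ is not left permutive. Then there is no probability measure
$\nu$ on $\cA_0$ such that $\partial_x$ preserves $\widetilde\nu$ for $\mu$-almost
every $x$.
\end{theorem}

\begin{proof}
Assume that such a $\nu$ exists. We first show that it has an atom, and then that
it cannot have one.

{\it Step 1.} Call $A\in\cA$ {\it regular\/} for $x$ if $x+A$ contains copies of
$w$ arbitrarily far to the left. By Proposition~\ref{lock}, no other element of
$\cA$ then has the same image under $\partial_x$. Regularity is not affected by
finitely many changes in $x$. By Fubini's theorem, we may fix an $x$ for which
$\widetilde\nu$-almost every $A$ is regular, and such that $\partial_{x'}$
preserves $\widetilde\nu$ whenever $x+x'$ is finite. Each such $\partial_{x'}$ is
injective off a null set, hence an automorphism of $(\cA,\widetilde\nu)$. Consider
the automorphisms
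$$
\gamma=\partial_{x''}^{-1}\partial_{x'},\qquad
\text{where $x+x'$ and $x+x''$ are finite subsets of }(0,\infty).
$$
They form a countable family, closed under inverses. After a null set is
discarded, they are bijections of a set of regular configurations.

Define the {\it head\/} of $A$ to be the pair consisting of $A|_{(-m,\infty)}$ and
the set of words
$$
\Sigma(A)=\{z|_{(-m,0]}: z\in X,\ \Phi z=\Phi(x+A)\text{ on }(-\infty,0]\}.
$$
We claim that if $A_1$ and $A_2$ have the same head, then so do $\gamma A_1$ and
$\gamma A_2$. Put $z_k=x''+\gamma A_k$, so that
$$
\Phi z_k=\Phi(x'+A_k)+\Phi x'+\Phi x''.
$$
On $(-\infty,0]$ this reads $\Phi(x+\gamma A_k)=\Phi(x+A_k)$, whence
$\Sigma(\gamma A_k)=\Sigma(A_k)$. On $(0,\infty)$ it gives $\Phi z_1=\Phi z_2$. The
word $z_1|_{(-m,0]}$ belongs to $\Sigma(A_1)=\Sigma(A_2)$. We can therefore change
$z_1$ on $(-\infty,-m]$ to get a configuration $z$ with $\Phi z=\Phi z_2$
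everywhere. As $\gamma A_2$ is regular, $z=z_2$. Thus $z_1=z_2$ on $(-m,\infty)$,
which proves the claim.

It follows that each $\gamma$ permutes the classes of configurations with the same
head, and preserves their measures. Only finitely many heads occur in $\cA_0$, so
one of these classes has measure $\kappa>0$. Now take any class of measure
$\kappa$ whose elements have the right edge at some $r\ge0$. As $\Phi$ is not left
permutive, we can choose $x'$ and $x''$ so that on $[r+1,r+m]$ the former shows a
word in $E_+$ and the latter does not. For $A$ in the class,
$\partial_{x''}\gamma A=\partial_{x'}A$ has its right edge at $r+m$. By
(\ref{light}), this forces $r(\gamma A)>r$. Hence there are classes of measure
$\kappa$ with arbitrarily large $r$. Translating them by $-r$, we see that $\nu$
gives mass at least $\kappa$ to cylinders on arbitrarily long intervals $[-n,0]$.
By compactness, $\nu$ has an atom.

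{\it Step 2.} Let $\cX$ be the set of atoms of $\widetilde\nu$ of maximal mass. It
is finite up to translation. A measure preserving map sends an atom to one of at
least the same mass, so $\partial_x\cX\subset\cX$ for almost every $x$.

Let $A\in\cX$. For a uniform $x$, the values of $\partial_xA$ at active sites more
than $m$ apart are independent, and each of them is $0$ or $1$ with probabilities
at least $2^{-m-1}$. As $\cX$ is countable, $A$ has only finitely many active
sites. The rule is not affine, so by Proposition~\ref{structures} there is a
unique $q\in Q$ that agrees with $A$ far to the left. Also, $A\ne q$, because $A$
is not periodic. Thus $r=r(A)$ and $\ell=\ell(A+q)$ are both finite. We choose
$A\in\cX$ that maximizes $r-\ell$.

We claim that the two conditions
\begin{equation}\label{both}
x|_{[r+1,r+m]}\in E_+,\qquad x|_{[\ell-m,\ell-1]}\in E_-
\end{equation}
are compatible. The two intervals can only overlap within $(r,\ell)$, so assume
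$\ell>r+1$. Then $q(r)=1$ and $q$ vanishes on $(r,\ell)$. The restrictions to
$(r,\ell)$ of $\tau_jq$, $0<j<\ell-r$, form a triangular basis, so $Q$ realizes
every word on $(r,\ell)$. By (\ref{light}) and (\ref{qrules}), adding an element
of $Q$ to $x$ does not affect the first condition in (\ref{both}). That condition
can therefore be met with any prescribed values on $(r,\ell)$, and the claim
follows.

Thus (\ref{both}) has positive probability, and holds for some $x$ with
$B=\partial_xA\in\cX$. Then $r(B)=r+m$, while $B+\partial q=\partial_x(A+q)$ has
its left edge at $\ell$. This contradicts the choice of $A$.
\end{proof}

\section{Entropy production at the front}\label{entropy}

In this section $\Phi$ is not left permutive, $D_0\in\cA_0$ is deterministic, and
$\xi_0$ has law $\mu$. Then $\xi_s$ has law $\mu$ for every $s$. For $A\in\cA$, let
$F_N(A)$ record $r=r(A)$ together with the word $A|_{[r-N,r]}$. We measure how much
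the front learns about its environment in one step by
$$
\beta_s^N=\big\|\text{Law}(\xi_s,F_N(D_{s+1}))-\mu\otimes\text{Law}(F_N(D_{s+1}))\big\|,
$$
where $\|\cdot\|$ is the total variation norm, which takes values in $[0,2]$ here.

\begin{prop}\label{learn}
There is an $N$, depending only on $\Phi$, such that
$\sum_{s=0}^{t-1}\beta_s^N\ge t/N$ for all $t\ge N$.
\end{prop}

\begin{proof}
Otherwise, for each $N$ there are $\eps$, $D_0$ and $t\ge N$ that violate the
inequality. For these, let $\nu_s$ be the law of $\tau_{-R_s}D_s$, and let
$\nu^{(N)}$ be the average of $\nu_1,\ldots,\nu_{t-1}$. We show that any weak
limit point $\nu$ of $\nu^{(N)}$ contradicts Theorem~\ref{rigid}.

Fix a cylinder $G\subset\cA_0$ given by a word on $[-n,0]$. For a probability
measure $\lambda$ on $\cA_0$, put
$$
g_\lambda(x)=\widetilde\lambda(\partial_x^{-1}G)
=\sum_{j\ge-m}\lambda\{A:\partial_x\tau_jA\in G\},
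$$
and let $g_\lambda^k$ be the part of the sum with $j\le k$. Let $\delta_k$ be the
$\mu$-probability that $w$ does not occur inside $[-k,-1]$. By (\ref{retreat}),
$\int(g_\lambda-g_\lambda^k)\,d\mu\le\delta_k$. The function $g^k_\lambda$ involves
only finitely many coordinates of $x$ and $A$, so it is continuous in $\lambda$.

Let $N\ge k+n+m$ and $s\ge1$. The passage from $\xi_{s-1}$ to $\xi_s$ preserves
$\mu$ and uses noise that is independent of $(\xi_{s-1},D_s)$. Hence the law of
$(\xi_s,F_N(D_s))$ is within $\beta^N_{s-1}$ of that of $(x,F_N(D_s))$, where $x$
is uniform and independent of $D_s$. By (\ref{retreat}), $F_n(\partial_xA)$ is
determined by $(x,F_N(A))$ when $x$ contains $w$ inside $[r(A)-k,r(A)-1]$. So the
laws of $(\xi_s,F_n(D_{s+1}))$ and $(x,F_n(\partial_xD_s))$ are within
$\beta^N_{s-1}+2\delta_k$, and therefore
$$
\sum_{j\in\bZ}\int\big|\P(\partial_xD_s\in\tau_jG)-\P(D_{s+1}\in\tau_jG)\big|\,d\mu(x)
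\le\beta_{s-1}^N+\beta_s^N+2\delta_k.
$$
Replace $x$ by $\tau_jx$ in the $j$th integral, and move the sum inside the
absolute value. This yields
$$
\int|g_{\nu_s}-\nu_{s+1}(G)|\,d\mu\le\beta_{s-1}^N+\beta_s^N+2\delta_k.
$$
Now replace $g$ by $g^k$, average over $1\le s<t$, and send first $N$ and then $k$
to infinity. We get $\widetilde\nu(\partial_x^{-1}G)=\widetilde\nu(G)$ for almost
every $x$. The same follows for all translates of $G$. Together with the empty
set, these translated cylinders form a countable generating $\pi$-system of sets
of finite measure that covers $\cA$. Thus almost every $\partial_x$ preserves
$\widetilde\nu$.
\end{proof}

We next show that the information acquired at different times accumulates, and
that it remains within a linear distance of the front.

\begin{theorem}\label{production}
There is a $c_0>0$, depending only on $\Phi$, and there are $K$ and $t_0$,
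depending only on $\Phi$ and $\eps$, such that
$$
H\big(D_t|_{[-Kt,\infty)}\big)\ge c_0\eps t\qquad\text{for }t\ge t_0.
$$
\end{theorem}

\begin{proof}
Take $N$ from Proposition~\ref{learn}, and write $\beta_s=\beta_s^N$ and
$Z_s=F_N(D_s)$. We first prove that
\begin{equation}\label{onestep}
I(Z_{s+1};\xi_s\mid\xi_{s+1})\ge\eps\beta_s^2/4.
\end{equation}
Let $f(x)$ and $g(x)$ be the square roots of the conditional mass functions of
$Z_{s+1}$, given $\xi_s=x$ and given $\xi_{s+1}=x$, respectively. They are unit
vectors in $\ell^2$. Denote their variances under $\mu$ by $\sigma_f^2$ and
$\sigma_g^2$. Given $\xi_s$, the variables $Z_{s+1}$ and $\xi_{s+1}$ are
independent. As relative entropy dominates the squared Hellinger distance, the
left side of (\ref{onestep}) is at least
$2-2\E\big(f(\xi_s)\cdot g(\xi_{s+1})\big)$. Averaging over the noise contracts
mean zero functions in $L^2(\mu)$ by the factor $1-2\eps$. Hence, by the
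Cauchy--Schwarz inequality,
$$
\begin{aligned}
\E\big(f(\xi_s)\cdot g(\xi_{s+1})\big)
&\le\sqrt{(1-\sigma_f^2)(1-\sigma_g^2)}+(1-2\eps)\sigma_f\sigma_g\\
&\le\sqrt{1-4\eps(1-\eps)\sigma_f^2}\le1-\eps\sigma_f^2.
\end{aligned}
$$
For independent uniform $x$ and $x'$, we also have
$$
\beta_s\le\E\|f(x)^2-f(x')^2\|_1\le2\,\E\|f(x)-f(x')\|_2\le2\sqrt2\,\sigma_f,
$$
and (\ref{onestep}) follows.

Let $K$ be a large integer, $Y=D_t|_{[-Kt,\infty)}$, and
$\cG_s=\sigma(\xi_s,\ldots,\xi_t)$. We claim that
\begin{equation}\label{decode}
\max_{1\le s\le t}H(Z_s\mid Y,\cG_s)\to0\qquad\text{as }t\to\infty,
\end{equation}
uniformly in $D_0$. Put $a_t=-Kt$ and, for $s=t-1,\ldots,1$, let $a_s$ be the
smallest integer such that $\xi'_s$ contains $w$ inside $[a_{s+1},a_s-1]$. Suppose
that $r(A)<\infty$ and that $\partial_{\xi_{t-1}}\cdots\partial_{\xi_s}A$ agrees
with $Y$. Then Proposition~\ref{lock} and backward induction show that $A=D_s$ on
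$[a_s,\infty)$. Thus $Z_s$ is determined by $Y$ and $\cG_s$ on the event
$$
G=\{a_1+N\le-Kt/2\le\min_{s\le t}R_s\}.
$$
If the increments $a_s-a_{s+1}=n_s$ are prescribed, each $\xi'_s$ must avoid $w$
in a deterministic interval of $n_s-1$ sites. By (\ref{energy}), applied forward
in time, this has probability at most $\prod_sCe^{-cn_s}$. Hence
$\P(a_1-a_t\ge k)\le C^te^{-ck}$. Together with (\ref{tail}), this gives
$p=\P(G^c)\le Ce^{-t}$ when $K$ is large enough. An integer-valued variable with
absolute mean $M$ has entropy at most $C+\log_2(1+M)$, and $\E|R_s|\le Ct$.
Therefore
$$
H(Z_s\mid Y,\cG_s)\le H(\mathbf 1_G)+p\big(N+C+\log_2(1+Ct/p)\big),
$$
which proves (\ref{decode}).

To finish, use the chain rule:
$$
H(Y)\ge\sum_{s=0}^{t-1}I(Y;\xi_s\mid\cG_{s+1})
\ge\sum_{s=0}^{t-1}\Big(I(Z_{s+1};\xi_s\mid\cG_{s+1})-H(Z_{s+1}\mid Y,\cG_{s+1})\Big).
$$
As $\cG_{s+1}$ is generated by $\xi_{s+1}$ and later noise, the last mutual
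information equals the one in (\ref{onestep}). By Proposition~\ref{learn} and
convexity, $H(Y)\ge\eps t/(4N^2)-o(t)$, and we take $c_0=1/(5N^2)$.
\end{proof}

\section{Lyapunov exponents}\label{exponents}

\subsection{Stationary fronts}

The {\it front chain\/} is the following Markov chain on the compact space
$X\times\cA_0$. From the state $(y,A)$, put $x=y+\zeta$ and $d=r(\partial_xA)$, and
move to
$$
(y',A')=\tau_{-d}(\Phi x,\partial_xA).
$$
We call $d$ the {\it displacement\/}. If $D_1\in\cA$, then
$\tau_{-R_t}(\Phi\xi_{t-1},D_t)$, $t\ge1$, is such a chain, with displacements
$R_{t+1}-R_t$. By (\ref{retreat}) and (\ref{energy}), $d$ has uniformly
exponential tails, and outside an event of uniformly small probability it is
determined by finitely many coordinates. Hence the chain is Feller and its mean
displacement is a continuous function of the state. For a stationary measure
$\pi$, we denote the mean displacement by $v(\pi)$.

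The damage depends on the past of its environment, but at stationarity this
dependence is invisible to almost sure statements. The proof balances bulk against
boundary entropy, as in \cite{HS, MST, Taa}.

\begin{prop}\label{equiv}
Let $(y,A)$ have a stationary law $\pi$, and let $\nu$ be the law of $A$. Then the
law of $(y+\zeta,A)$ is equivalent to $\mu\otimes\nu$.
\end{prop}

\begin{proof}
Let $J=[-n,n]$. The words $(\Phi x)|_J$ and $\Phi(x+A)|_J$ are determined by
$(y',A')|_J$, $d$, and $2|d|$ further bits. Each has $2^m$ preimages. By
stationarity,
$$
H((x,A)|_J)\le H((y,A)|_J)+H(d)+2\E|d|+2m\le H((y,A)|_J)+C.
$$
Write $\Delta(y)=2n+1-H(y|_J\mid A|_J)$, and define $\Delta(x)$ likewise. We have
shown that $\Delta(x)\ge\Delta(y)-C$. On the other hand, the noise replaces each
bit with a fair one with probability $2\eps$, so the chain rule and concavity of
entropy give $\Delta(x)\le(1-2\eps)\Delta(y)$; see \cite[Section 2.1]{Taa}. Thus
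$\Delta(y)\le C/(2\eps)$ for every $n$. As $\Delta(y)$ is the relative entropy on
$J$ of $\pi$ with respect to $\mu\otimes\nu$, we get $\pi\ll\mu\otimes\nu$.

The law of $(y+\zeta,A)$ therefore also has a density with respect to
$\mu\otimes\nu$. Its null sets are preserved by a flip of any one site in the
first component, because this is true for $\zeta$. By Kolmogorov's zero-one law,
the set where the density vanishes has the form $X\times G$, up to a null set.
Then $\nu(G)=0$, as the second marginal is $\nu$.
\end{proof}

Let $\pi$ be an extremal stationary measure. By the ergodic theorem and
Proposition~\ref{equiv},
\begin{equation}\label{indep}
R_t/t\to v(\pi)\text{ almost surely, when $(\xi_0,D_0)$ has law }\mu\otimes\nu.
\end{equation}

Next we show that a stationary front is followed by a positive density of damage,
and that the damage violates any given local linear relation at a positive density
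of sites.

\begin{prop}\label{dense}
Assume that $\Phi$ is not left permutive, and let $\nu$ be as in
Proposition~\ref{equiv}. For a proper subspace $V'$ of $\{0,1\}^{m+1}$, let
$M_n(A)$ be the number of $i\in[-n,0]$ with $A|_{[i-m,i]}\notin V'$. Then
$\limsup_nn^{-1}\int M_n\,d\nu>0$.
\end{prop}

\begin{proof}
Assume not, and take $K$ from Theorem~\ref{production}. In the stationary process,
$\tau_{-R_t}D_t$ has law $\nu$ and $R_t\le mt$. So the word $Y=D_t|_{[-Kt,mt]}$ has
$o(t)$ blocks outside $V'$, in probability. By Proposition~\ref{equiv}, the same
holds when $(\xi_0,D_0)$ has law $\mu\otimes\nu$. A word is determined, up to
$2^m$ choices, by the values that a fixed nonzero linear functional vanishing on
$V'$ takes on its $(m+1)$-blocks. Thus, with probability tending to $1$, $Y$ lies
in a deterministic set of $2^{o(t)}$ words, and $H(Y)=o(t)$. But
$H(Y)\ge H(Y\mid D_0)\ge c_0\eps t$ by Theorem~\ref{production}.
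\end{proof}

\subsection{Uniqueness of the velocity}

To compare two fronts we use the spectral sample, a tool from noise sensitivity
\cite{BKS}. A fast front forces the spectral sample to reach far to the left, and
the damage behind a slow front is then too dense to avoid it.

\begin{theorem}\label{unique}
All stationary measures of the front chain have the same mean displacement $v_+$.
\end{theorem}

\begin{proof}
If $\Phi$ is left permutive, then $d=m$ always. Assume that it is not, and that the
claim fails. Then there are extremal stationary measures with mean displacements
$v_1<v_2\le m$. Let $\nu_1$ and $\nu_2$ be their second marginals, and put
$\eta=(v_2-v_1)/3$ and $v=v_1+\eta$.

We begin with a local observation. As $\phi$ is not affine, it has a leftmost
argument in which its Boolean derivative $\psi$ is not constant. (The Boolean
derivative is the sum of the values before and after a flip of that argument.) Let
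$V'=\{a:\psi(\cdot+a)=\psi\}$, a proper subspace. We claim that, for a finite
nonempty $u$ with $\ell(u)=i$,
\begin{equation}\label{parity}
\mu\{x:\ip u{\partial_xA}=1\}\ge2^{-m-2}\qquad\text{if }A|_{[i-m,i]}\notin V'.
\end{equation}
Indeed, consider the site which supplies the chosen argument to the update at $i$.
Every update to the right of $i$ has a constant derivative in this site. Flipping
$x$ there thus changes $\ip u{\partial_xA}$ by
$\psi((x+A)|_{[i-m,i]})+\psi(x|_{[i-m,i]})$. This equals $1$ with probability at
least $2^{-m-1}$, and (\ref{parity}) follows.

By Proposition~\ref{dense}, there is a $\delta>0$ such that
$\int M_n\,d\nu_1\ge\delta n$ for infinitely many $n$. We let $n\to\infty$ along
these values, and set $t=\lceil n/\eta\rceil$. For $B\in X$, let $p(B)$ be the
probability that $D_t$ meets $[vt,mt]$, when $D_0=B$ and $\xi_0$ is uniform. For
fixed noise, write $g(x)$ for the word $\xi_t|_{[vt,mt]}$ obtained from
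$\xi_0=x$. Then, for a uniform $x$,
$$
1-p(B+B')=\P\big(g(x+B)=g(x+B')\big).
$$
So $1-p$ is positive definite. It equals $1$ at $0$, and depends only on the sites
in $[(v-m)t,mt]$. By Bochner's theorem on a finite group, there is a random subset
$U$ of this interval such that
\begin{equation}\label{sample}
p(B)=2\,\P(\ip UB=1)\qquad\text{for all }B.
\end{equation}

First let $A$ have law $\nu_2$. As $v+\eta<v_2$, (\ref{indep}) gives
$\E p(\tau_{-n}A)\to1$. By (\ref{sample}),
\begin{equation}\label{reach}
\P(U\text{ meets }(-\infty,-n])\ge1/2-o(1).
\end{equation}

Now let $(x,A)$ have law $\mu\otimes\nu_1$, independently of $U$, and put
$B=\partial_xA$. By Proposition~\ref{equiv} and stationarity, the law of
$\tau_{-r(B)}B$ is equivalent to $\nu_1$. By (\ref{indep}), the damage started
from $B$ in an independent uniform environment has velocity $v_1<v$. Therefore
\begin{equation}\label{slow}
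\sup_{j\ge0}\E p(\tau_{-j}B)\to0.
\end{equation}
On the event in (\ref{reach}), the sites $\ell(U)+j$ with $0\le j\le(m-v)t$ cover
$[-n,0]$. So (\ref{parity})--(\ref{reach}) give
$$
\sum_{0\le j\le(m-v)t}\E p(\tau_{-j}B)
=2\sum_{0\le j\le(m-v)t}\P(\ip{\tau_jU}{\partial_xA}=1)
\ge2^{-m-1}\big(\tfrac12-o(1)\big)\delta n.
$$
The sum has $O(n)$ terms, and this contradicts (\ref{slow}).
\end{proof}

\subsection{Existence and separation of the exponents}

\begin{prop}\label{ld}
For every $\gamma>0$ there are $C$ and $c$ such that, from any initial state, the
sum $S_n$ of the first $n$ displacements of the front chain satisfies
$\P(|S_n-nv_+|\ge\gamma n)\le Ce^{-cn}$.
\end{prop}

\begin{proof}
We argue as in \cite{FK}. For any sequence of initial states, the limit points of
the expected occupation measures up to time $n$ are stationary. By
Theorem~\ref{unique}, $\E S_n/n\to v_+$ uniformly in the initial state. Fix a $k$
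for which $|\E S_k-kv_+|\le\gamma k/2$ from every state. The exponential moments
are uniform, so for a small $\theta>0$ we have
$\E\exp(\pm\theta(S_k-kv_+))\le\exp(2\theta\gamma k/3)$ from every state. The
Markov property and Chebyshev's inequality finish the proof.
\end{proof}

The mirror image of Proposition~\ref{ld} defines the velocity $v_-$ of the left
edge.

\begin{theorem}\label{main}
Let $\Phi$ be a surjective one-dimensional binary CA whose update depends on at
least two sites, and let $0<\eps\le1/2$. There are numbers $v_-$ and $v_+$,
depending only on $\Phi$ and $\eps$, such that for every $\xi_0$ and every finite
nonempty $D_0$,
$$
\ell(D_t)/t\to v_-\quad\text{and}\quad r(D_t)/t\to v_+\qquad\text{almost surely.}
$$
A deviation of any fixed size from either limit has exponentially small
probability in $t$. Furthermore,
$$
v_+-v_-\ge c_0\eps,
$$
where $c_0>0$ depends only on $\Phi$.
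\end{theorem}

\begin{proof}
As $D_1$ is finite and nonempty, all claims but the last follow from
Proposition~\ref{ld}. If $\Phi$ is permutive on both sides, then $v_+-v_-=m$.
Otherwise we may assume, by reflection, that it is not left permutive. Take
$D_0=\{0\}$ and a uniform $\xi_0$. Then $D_t\subset[0,mt]$, and
Theorem~\ref{production} gives
$$
c_0\eps t\le H(D_t)\le2\log_2(mt+1)+\E\big(r(D_t)-\ell(D_t)\big)=(v_+-v_-)t+o(t).
$$
Now divide by $t$.
\end{proof}

The order $\eps$ is attained by Patt's rule, which flips $x(i)$ exactly when
$x(i-1)=x(i+2)=0$ and $x(i+1)=1$. Call such sites marked. Two marked sites cannot
be at distance $1$ or $2$. It follows that the update does not change the set of
marked sites, so $\Phi^2$ is the identity. Hence $D_{t+2}(j)=D_t(j)$ unless
$\zeta_{t+1}$ has a $1$ in $[j-1,j+2]$. In two steps, each edge moves outward by at
most $4$, and does so with probability $O(\eps)$. Thus $v_+-v_-=O(\eps)$.

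\section{Damage shapes}\label{shapes}

For an affine rule the noise has no effect on the damage. Starting from one site,
$D_t$ then has at most $m+1$ sites whenever $t$ is a power of $2$. We now show that
this behavior is confined to affine rules, and assume for the rest of the section
that $\Phi$ is not affine.

An interval is {\it frozen\/} at time $t$ if $D_t$ agrees on it with an element of
$Q$. In particular, every undamaged interval is frozen. Long frozen intervals are
hard to create, and by Theorem~\ref{main} they are eroded. To state this, fix
$0<\gamma\le(v_+-v_-)/4$, and for $I=[i,j]$ put
$$
I^n=[\,i-(v_+-\gamma)n,\ j-(v_-+\gamma)n\,].
$$
Then $(I^n)^{n'}=I^{n+n'}$, and the lengths satisfy $|I^n|\ge|I|+(v_+-v_-)n/2$.

\begin{prop}\label{erode}
For all $s,n\ge1$ and every interval $I$,
$$
\P(I\text{ is frozen at time }s+n,\ I^n\text{ is not frozen at time }s\mid\cF_s)
\le Ce^{-c\min(|I|,n)}.
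$$
\end{prop}

\begin{proof}
We may assume that $|I|$ is large. First let $n\le\delta|I|$, where $\delta>0$ is a
small constant. Let $J$ be the middle third of $I$.

Suppose that, at a time $k\in[s,s+n)$, $D_k$ agrees with $q\in Q$ on an interval
$J'\subset J$ of at least $b+m$ sites. Split $D_k+q$ into its parts $A_k^-$ and
$A_k^+$ to the left and to the right of $J'$. For $t\ge k$, put
$A^\pm_{t+1}=\partial_{\xi_t}A_t^\pm$ and $q_t=\partial^{t-k}q$. Each nonzero
$A_t^\pm$ is a damage process, to which (\ref{tail}) and Proposition~\ref{ld}, or
their mirror images, apply. We make the following claim.
\begin{itemize}
\item[($*$)] If $J$ is frozen at times $k+1,\ldots,s+n$, and $I$ is frozen at time
$s+n$, then $A^-_{s+n}$ lies to the left of $I$ and $A^+_{s+n}$ lies to its right.
\end{itemize}
Indeed, assume inductively that $D_t+q_t=A_t^-+A_t^+$, with the two parts on the
respective sides of $J'$. No neighborhood meets both parts, so by (\ref{qrules})
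the identity holds at time $t+1$. The parts are then still separated by the last
$b$ sites of $J'$, where $D_{t+1}=q_{t+1}$. As $J$ is frozen,
Proposition~\ref{structures} shows that $D_{t+1}=q_{t+1}$ on all of $J$. So the
two parts lie on the respective sides of $J$. At the last step the same argument
applies to $I$, and ($*$) follows.

We divide the event in the statement into three cases.

In the first case, $J$ is frozen at all times in $[s,s+n]$. Take $k=s$ and $J'=J$.
As $I^n$ is not frozen at time $s$, one of $A_s^\pm$ meets $I^n$. By ($*$), either
the right edge of $A^-$ moves by less than $(v_+-\gamma)n$, or the left edge of
$A^+$ moves by more than $(v_-+\gamma)n$. This has probability at most $Ce^{-cn}$.

Otherwise, let $k$ be the last time in $[s,s+n)$ at which $J$ is not frozen. We
bound the probability for each fixed value of $k$. In the second case, $J$ has a
frozen subinterval of $b+m$ sites at time $k$, and we let $J'$ be the leftmost
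one. Then one of $A_k^\pm$ meets $J$, and by ($*$) its edge retreats by at least
$|I|/3$ in at most $n$ steps. By (\ref{tail}), this has probability at most
$Ce^{-c|I|}$ if $\delta$ is small.

In the third case there is no such subinterval. By Proposition~\ref{structures},
any $3b+m$ consecutive sites of $J$ then include an active site of $D_k$. Choose
$c|I|$ active sites in $J$ that are more than $m$ apart. Given $\cF_k$, the values
of $D_{k+1}$ at these sites are independent, and each is $0$ or $1$ with
probabilities at least $\eps^{m+1}$. So $J$ is frozen at time $k+1$ with
probability at most $|Q|e^{-c|I|}$. Summing over $k$ proves the proposition for
$n\le\delta|I|$.

If $n>\delta|I|$, we go backward from time $s+n$ in steps of lengths
$n_1,n_2,\ldots$, with $I_1=I$ and $I_{h+1}=(I_h)^{n_h}$. We take
$n_h=\lfloor\delta|I_h|/2\rfloor$ as long as the remaining time exceeds
$\delta|I_h|$, and then use all the remaining time in one last step, whose length
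is at least $\delta|I|/2$. The event in the statement implies the corresponding
event for one of the steps. The lengths $|I_h|$ grow geometrically, so
$\sum_hCe^{-cn_h}\le Ce^{-c|I|}$.
\end{proof}

\begin{theorem}\label{shape}
In the setting of Theorem~\ref{main}, assume that $\Phi$ is not affine. Then almost
surely
$$
W_\damage=[v_-,v_+].
$$
Moreover, there is a $\rho>0$, depending only on $\Phi$ and $\eps$, such that for
$v_-<\alpha<\beta<v_+$ the following hold almost surely: the longest undamaged
interval in $[\alpha t,\beta t]$ has length $O(\log t)$, and
$$
\liminf_{t\to\infty}t^{-1}\,|D_t\cap[\alpha t,\beta t]|\ge\rho(\beta-\alpha).
$$
\end{theorem}

\begin{proof}
Choose $\gamma$ so small that $v_-+2\gamma\le\alpha$ and $\beta\le v_+-2\gamma$. If
$I\subset[\alpha t,\beta t]$ and $t$ is large, then $I^{t-1}$ includes
$[-\gamma t/2,\gamma t/2]$. At time $1$, this interval contains both a damaged
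site and $b$ consecutive undamaged ones, so it is not frozen. By
Proposition~\ref{erode}, $I$ is frozen at time $t$ with probability at most
$Ce^{-c|I|}$. By the Borel--Cantelli lemma, frozen subintervals of
$[\alpha t,\beta t]$ have length $O(\log t)$. Together with Theorem~\ref{main},
this identifies $W_\damage$.

For the density, we use Proposition~\ref{erode} with $\gamma=(v_+-v_-)/4$, so that
its constants do not depend on $\alpha$ and $\beta$. Fix $k$, let
$n=\lfloor\sqrt t\rfloor$, and let $G_i$ be the event that $[i,i+k]$ is undamaged
at time $t$. Apply the first part to a slightly larger interval than
$[\alpha,\beta]$. It shows that almost surely, for large $t$, none of the intervals
$[i,i+k]^n$, $i\in[\alpha t,\beta t]$, is frozen at time $t-n$. On this event,
$\P(G_i\mid\cF_{t-n})\le Ce^{-ck}$. Given $\cF_{t-n}$, the events $G_i$ with $i$ in
one residue class modulo $mn+k+1$ are independent. Each class has order $\sqrt t$
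members, so Hoeffding's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{holes}
\limsup_{t\to\infty}t^{-1}\,\big|\{i\in[\alpha t,\beta t]:D_t\cap[i,i+k]=\emptyset\}\big|
\le Ce^{-ck}(\beta-\alpha)
\end{equation}
almost surely. Choose $k$ with $Ce^{-ck}\le1/2$, and take $\rho=1/(2k+2)$.
\end{proof}

\section{Elementary cellular automata}\label{eca}

Of the $88$ equivalence classes of elementary CA, $12$ are surjective. Rules
{\it 15\/}, {\it 51\/}, {\it 170\/} and {\it 204\/} depend on one site, and rules
{\it 60\/}, {\it 90\/}, {\it 105\/} and {\it 150\/} are affine. The remaining four
are rules {\it 30\/}, {\it 45\/}, {\it 106\/} and {\it 154\/}. After a
translation, and a reflection for the last two, each has the form
\begin{equation}\label{quad}
(\Phi x)(i)=x(i-2)+(x(i-1)+a_1)(x(i)+a_2)+a_3
\end{equation}
with constants $a_1,a_2,a_3\in\{0,1\}$. For these rules we can identify the state
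inside the cone. We use the Fourier duality between differences and linear
functionals that is familiar from cryptanalysis \cite{CV}.

\begin{prop}\label{bulk}
For a rule of the form {\rm(\ref{quad})}, let $\lambda$ be a translation invariant
stationary law of $(\xi_t,D_t)$ under which $D_t\ne0$ almost surely. Then
$\lambda=\mu\otimes\mu$.
\end{prop}

\begin{proof}
Let $\nu$ be the second marginal. The proof of Proposition~\ref{equiv}, with $d=0$,
shows that $\lambda\ll\mu\otimes\nu$. The density is translation invariant and
$\mu$ is mixing, so the density depends only on the second component. Hence
$\lambda=\mu\otimes\nu$. In particular, $\nu$ is stationary for the chain
$A\mapsto\partial_xA$ that uses a fresh uniform $x$ at every step.

We first show that
\begin{equation}\label{avoid}
\sup_{|S|\ge k}\nu\{A:A\cap S=\emptyset\}\to0\qquad\text{as }k\to\infty.
\end{equation}
If $A(i)=1$, then each of $(\partial_xA)(i)$ and $(\partial_xA)(i+1)$ is a fair
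bit. So if $A$ meets $[i-n,i]$, then after $n$ steps the site $i$ is damaged with
probability at least $2^{-n}$. Given $A$, these events are independent for sites
more than $2n$ apart, and $S$ contains at least $k/(2n+1)$ such sites. Markov's
inequality bounds the probability that $A$ misses $[i-n,i]$ for half of them. We
get
$$
\nu\{A:A\cap S=\emptyset\}\le2\nu\{A:A\cap[0,n]=\emptyset\}+(1-2^{-n})^{k/(4n+2)}.
$$
By translation invariance, the first term tends to $2\nu(\{0\})=0$ as
$n\to\infty$, which proves (\ref{avoid}).

For a finite nonempty $u$, put $\widehat\nu(u)=\int(-1)^{\ip uA}\,d\nu$. Let $M_u$
be the adjacency matrix, modulo $2$, of the graph on $[\ell(u)-2,r(u)]$ with edges
$\{i-1,i\}$, $i\in u$. Then
$$
\ip u{\partial_xA}=\ip{M_uA}{x}+\ip u{\partial_0A},
$$
and the last term is additive in $A$ on the kernel of $M_u$. The average of
$(-1)^{\ip u{\partial_xA}}$ over $x$ thus vanishes off this kernel and is a
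character on it. It therefore equals the average of $(-1)^{\ip{u'}A}$ over all
$u'$ in a coset $\cC_u$ of the range of $M_u$. By stationarity,
\begin{equation}\label{dual}
\widehat\nu(u)=|\cC_u|^{-1}\sum_{u'\in\cC_u}\widehat\nu(u'),\qquad
|\widehat\nu(u)|\le\nu\{A:M_uA=0\}.
\end{equation}
The graph is a union of paths. A path with $e$ edges has rank $2\lceil e/2\rceil$,
and a vector in the kernel vanishes at its second, fourth, and subsequent
even-numbered vertices. Hence the rank of $M_u$ is between $|u|$ and $2|u|$, and
$M_uA=0$ forces $A$ to avoid a fixed set of at least $|u|/2$ sites. By
(\ref{avoid}), the nonincreasing sequence $s_k=\sup_{|u|\ge k}|\widehat\nu(u)|$
tends to $0$.

Testing against $A=\{\ell(u)-2\}$ shows that every $u'\in\cC_u$ contains the site
$\ell(u)-2$. The coset also realizes every word on some set of
$\operatorname{rank}M_u$ other sites. So all its elements are nonempty, and at
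least one has $|u'|>|u|$. Suppose that $s_1>0$, and let $k$ be the largest index
with $s_k=s_1$. For $|u|=k$, (\ref{dual}) gives
$$
|\widehat\nu(u)|\le(1-4^{-k})s_1+4^{-k}s_{k+1}<s_1.
$$
This bound is uniform in $u$, and contradicts $s_k=s_1$. Thus $s_1=0$ and
$\nu=\mu$.
\end{proof}

\begin{theorem}\label{half}
Assume that the CA is one of the rules {\it 30\/}, {\it 45\/}, {\it 106\/} and
{\it 154\/}. Let $0<\eps\le1/2$, let $\xi_0$ be arbitrary, and let $D_0$ be finite
and nonempty. For $v_-<\alpha<\beta<v_+$, the empirical distribution of
$\tau_{-i}(\xi_t,\xi'_t)$, over $t\le T$ and $i\in[\alpha t,\beta t]$, almost surely
converges weakly to $\mu\otimes\mu$ as $T\to\infty$. In particular, $\rho_\damage$
equals $1/2$ on $W_\damage$ and vanishes elsewhere.
\end{theorem}

\begin{proof}
We may work with the pair $(\xi_t,D_t)$. Every limit point of the empirical
distributions is translation invariant. Let $P$ be the transition operator of the
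pair, and let $f$ be a local function. Then $Pf$ is local, and
$$
\sum_{t<T}\ \sum_{i\in[\alpha t,\beta t]}
\Big(f(\tau_{-i}(\xi_{t+1},D_{t+1}))-Pf(\tau_{-i}(\xi_t,D_t))\Big)
$$
is a martingale whose $t$th increment is $O(t)$. It is thus $o(T^2)$ almost surely,
and so almost surely every limit point is stationary. By (\ref{holes}), no limit
point charges the event that the damage is $0$. Proposition~\ref{bulk} now
identifies the limit. The last claim follows from this and Theorem~\ref{main}.
\end{proof}

The value $1/2$ does not extend to all non-affine rules. For example, {\it Rule
30\/} on the neighborhood $\{0,\pm2\}$ consists of two noninteracting systems, and
the damage from one site has density $1/4$.

\section{Conclusions and open problems}

Under arbitrarily weak noise, surjective binary CA in one dimension fall into three
classes, which can be read from the update function. A rule that depends on one
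site translates the damage. Any other affine rule spreads it linearly, along a
fractal. All remaining rules spread it linearly and with positive density. In
particular, no mechanism that confines damage in a deterministic rule of the last
class survives the noise. We end with several questions.

\begin{enumerate}
\item For {\it Rule 30\/}, does $v_+-v_-$ stay bounded away from $0$ as
$\eps\to0$? Does the left velocity converge to the value observed without noise?
\item When the deterministic rule confines the damage, which orders of
$v_+-v_-$ in $\eps$ are possible?
\item Does $\rho_\damage$ exist for every non-affine surjective rule, and for which
rules does it equal $1/2$?
\item Do the edges satisfy a central limit theorem?
\item For noisy surjective rules, is the Lyapunov profile of \cite{BG} proper, and
how does the defect shape compare with $W_\damage$?
\item What are the analogues of Theorems~\ref{main} and~\ref{shape} for larger
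state spaces and in higher dimensions?
\end{enumerate}

\end{document}
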